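\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ups}{\Upsilon}
\newcommand{\lkp}{\lambda_{k+1}}
\newcommand{\hrho}{\widehat{\rho}(k)}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\Vote}{\textnormal{\textsc{Vote}}}
\newcommand{\Clean}{\textnormal{\textsc{Clean}}}
\newcommand{\Split}{\textnormal{\textsc{Split}}}
\newcommand{\Cells}{\textnormal{\textsc{Cells}}}
\newcommand{\Test}{\textnormal{\textsc{Test}}}

\title{Spectral Clustering under a Constant Gap:\\ Optimal Guarantees in Nearly-Linear Time}
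\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\hrho$ be the least maximum conductance of a $k$-way partition of a graph, let $\lkp$ be the $(k+1)$-st smallest eigenvalue of its normalized Laplacian, and let $\Ups=\lkp/\hrho$. We give a spectral algorithm that, whenever $\Ups$ exceeds an absolute constant,
i) recovers every cluster of an optimal partition up to an $O(1/\Ups)$ fraction of its volume, and
ii) runs in nearly-linear time, whatever the values of $k$ and $\lkp$ and the sizes of the clusters.
In terms of $\Ups$, the best previous bounds were $O(k/\Ups)$, by Mizutani's improvement of a theorem of Kolev and Mehlhorn, and $O(1/\sqrt{\Ups})$, by Sinop.

Our error bound is optimal up to a constant factor. The partition we find also approximates $\hrho$ within a factor $O(1/\lkp)$, and we show that this factor is optimal under the Small-Set Expansion Hypothesis. For weighted graphs, this gives a conditional negative answer to a question of Kolev and Mehlhorn.
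\end{abstract}

\tableofcontents

\section{Introduction}

Let $G=(V,E,w)$ be an undirected graph. For a nonempty node set $S$, write $\mu(S)$ for its \emph{volume}, the sum of its degrees, and $\partial(S)$ for the weight of the edges leaving it. The set is a good \emph{cluster} if its \emph{conductance} $\phi(S)=\partial(S)/\mu(S)$ is small. The task studied here is to cut $V$ into $k$ good clusters. The best achievable quality is the \emph{$k$-way partition constant}\footnote{Dividing by $\min\{\mu(S),\mu(V\setminus S)\}$ in the definition of $\phi$, as in~\cite{KM}, does not change the maximum over a partition, because $\partial(P_i)\le\sum_{j\ne i}\partial(P_j)$.}
\[
\hrho=\min_{\text{partition }(P_1,\dots,P_k)\text{ of }V}\ \max_{i}\ \phi(P_i),
\]
and a partition attaining it is called \emph{optimal}. The \emph{error} of a partition $(A_1,\dots,A_k)$ with respect to $(P_1,\dots,P_k)$ is $\max_i\mu(A_i\triangle P_i)/\mu(P_i)$, minimized over the numberings of the $A_i$. A small error means that every cluster, however small, has been found.

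\subsubsection*{Spectral Clustering and Eigenvalue Gaps}

Let $0=\lambda_1\le\dots\le\lambda_n\le2$ be the eigenvalues of the normalized Laplacian. Classical Spectral Clustering maps the nodes to $\R^k$ by the bottom $k$ eigenvectors and runs $k$-means on the resulting points. Its known guarantees depend on one of the gap parameters
\[
\Ups=\frac{\lkp}{\hrho}\qquad\text{and}\qquad\Psi=\frac{\lkp}{\widehat\rho_{\mathrm{avr}}(k)},
\]
where $\widehat\rho_{\mathrm{avr}}(k)$ is the least average conductance of an optimal partition. They satisfy $\Ups\le\Psi\le k\Ups$, and they have the same order when the clusters have comparable conductances. We consider three questions about graphs in which $\Ups$ is merely a large constant.

\begin{itemize}
\item[Q1.] What is the smallest error that an efficient algorithm can guarantee?
\item[Q2.] Can this error be reached in nearly-linear time for all $k$ and $\lkp$?
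\item[Q3.] How well can $\hrho$ be approximated?
\end{itemize}

\subsubsection*{Prior Work}

Peng, Sun and Zanetti~\cite{PSZ} proved that Spectral Clustering with a constant-factor $k$-means algorithm has error $O(k^3/\Ups)$. They also gave a nearly-linear time algorithm, which needs a gap of order at least $k^5$. Kolev and Mehlhorn~\cite{KM} lowered the error to $O(k^2/\Psi)$ for $\Psi=\Omega(k^3)$, and showed that it is attained with the Power method and a variant of Lloyd's algorithm. Mizutani~\cite{Miz} obtained error $O(k/\Psi)$ for $\Psi=\Omega(k)$.

Sinop~\cite{Sin} replaced $k$-means by a different polynomial-time rounding of the eigenvectors. His algorithm needs only a constant gap, allows arbitrary cluster sizes, and has error $O(1/\sqrt{\Ups})$. (He states this for cardinalities and the unnormalized Laplacian.) This is the earlier result closest to ours.

More is known for clusters of nearly equal volume. Macgregor and Sun~\cite{MS} bounded the \emph{total} misclassified volume by $O(\mu(V)/\Ups)$ under a constant gap; such a bound allows $\Theta(k/\Ups)$ clusters to be lost entirely. Macgregor~\cite{Mac} computed a suitable embedding in nearly-linear time when $\lkp=\Omega(1)$ and $\hrho=O(1/\log n)$, again with a bound on the total. The sublinear-time oracle of Gluch et al.~\cite{GKLMS} controls every cluster, at the price of a factor $\log k$ in both the gap and the error.

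Recently, Sun, Zhang and Zhou~\cite{SZZ} showed how to improve $k$ \emph{given} disjoint sets of small conductance under a gap condition. In nearly-linear time they turn them into a partition into expanders, losing a factor $O(k)$ in conductance.

\subsubsection*{Our Contribution: An Overview}

We answer the three questions up to constant factors. The smallest possible error is $\Theta(1/\Ups)$, and it can be reached in nearly-linear time. The same algorithm approximates $\hrho$ within $O(1/\lkp)$, which is the best possible function of $\lkp$ under the Small-Set Expansion Hypothesis. The table lists the guarantees that hold for arbitrary cluster sizes.

\begin{center}
\begin{tabular}{llll}
\hline
 & gap & error & time (unweighted graphs)\\
\hline
Peng et al.~\cite{PSZ} & $\Ups=\Omega(k^3)$ & $O(k^3/\Ups)$ & polynomial\\
Kolev and Mehlhorn~\cite{KM} & $\Psi=\Omega(k^3)$ & $O(k^2/\Psi)$ & $O(m(k^2+\log n/\lkp))$\\
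Mizutani~\cite{Miz} & $\Psi=\Omega(k)$ & $O(k/\Psi)$ & polynomial\\
Sinop~\cite{Sin} & $\Ups=\Omega(1)$ & $O(1/\sqrt{\Ups})$ & polynomial\\
Theorem~\ref{thm:main} & $\Ups=\Omega(1)$ & $O(1/\Ups)$ & $m\log^{O(1)}n$\\
\hline
\end{tabular}
\end{center}

\subsection{Notation}

The graph has $n$ nodes, $m$ edges, positive integer weights and no isolated nodes. Loops are allowed, and a loop counts once in the degree $d(v)$. We put $N=\mu(V)$, so $N=2m$ for a simple unweighted graph. We assume $2\le k<n$ and $\lambda:=\lkp>0$.

We equip $\R^V$ with the inner product $\ip fg=\sum_v d(v)f(v)g(v)$. Vector norms, operator norms, the Frobenius norm $\norm\cdot_F$ and orthogonality all refer to it. Thus $|f(v)|\le\norm f$, and the indicator vector of $S$ has $\norm{\chi_S}^2=\mu(S)$. Let $D$ and $A$ be the degree and adjacency matrices, $L=D-A$ and $\cL=D^{-1}L$. The operator $\cL$ is self-adjoint, has eigenvalues $\lambda_1,\dots,\lambda_n$, and satisfies
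\[
\ip f{\cL f}=\sum_{\{u,v\}\in E}w(u,v)\,(f(u)-f(v))^2 .
\]
Let $f_1,\dots,f_k$ be orthonormal eigenvectors for $\lambda_1,\dots,\lambda_k$, and let $Q$ be the orthogonal projection onto their span. By the \emph{$k$-means problem} of $G$ we mean the instance with points $\mathcal F(v)=(f_1(v),\dots,f_k(v))$ and weights $d(v)$, which is the one used in~\cite{PSZ,KM}.

A \emph{family} is a collection $\cS$ of disjoint nonempty node sets, called its \emph{cells}. We write $\Pi_\cS$ for the orthogonal projection onto the span of their indicator vectors. It replaces a vector by its weighted mean on each cell, and by zero outside the cells.

\subsection{Our Contribution}

Our starting point is the following theorem, in which we have substituted the value of the authors' parameter $\delta$.

\begin{thm}[{\cite[Theorem 2]{KM}}]\label{thm:KM}
Let $G$ be unweighted, $k\ge3$ and $\Psi\ge2\cdot20^4k^3$. Let $(P_1,\dots,P_k)$ be an optimal partition of least average conductance.

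a) Every $\alpha$-approximate solution of the $k$-means problem has error at most $160\alpha k^2/\Psi$.

b) Suppose also that $\Psi\ge 20^4\cdot10^9k^2$ and that the optimal $k$-means cost is at least $n^{-O(1)}$. Then, with constant probability and in time $O(m(k^2+\ln n/\lkp))$, one can find a partition $(A_1,\dots,A_k)$ with error at most $\beta=320k^2/\Psi$ and with $\phi(A_i)\le(1+2\beta)\phi(P_i)+2\beta$.
\end{thm}

Our main result removes $k$ from the gap, the error and the running time.

\begin{thm}\label{thm:main}
There is a randomized algorithm that receives only $G$ and $k$, runs in expected time $m\log^{O(1)}N$, and has the following property. Let $P_1,\dots,P_k$ be disjoint nonempty node sets with
\begin{equation}\label{eq:gap}
\rho:=\max_i\phi(P_i)\le10^{-13}\lkp .
\end{equation}
Then, with probability at least $1-1/N$, the following holds for all $i$ after renumbering the output.

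a) (Disjoint Clusters) The algorithm returns disjoint sets $C_1,\dots,C_k$ with
\[
1)\ \ \mu(C_i\triangle P_i)\le\frac{150\,\phi(P_i)}{\lkp}\,\mu(P_i)
\qquad\text{and}\qquad
2)\ \ \phi(C_i)\le\frac{160}{\lkp}\,\phi(P_i).
\]

b) (A Partition) If the $P_i$ cover $V$, it also returns a partition $(A_1,\dots,A_k)$ of $V$ with
\[
3)\ \ \mu(A_i\triangle P_i)\le\frac{800\,\rho}{\lkp}\,\mu(P_i)
\qquad\text{and}\qquad
4)\ \ \phi(A_i)\le\frac{800}{\lkp}\,\rho .
\]
\end{thm}

For an optimal partition, \eqref{eq:gap} says $\Ups\ge10^{13}$, and the error is at most $800/\Ups$. Since $\Ups\ge\Psi/k$, the hypotheses of Theorem~\ref{thm:KM}(b) imply \eqref{eq:gap}, and 3) and 4) imply its error and conductance bounds for every $k\ge3$. When $\Psi=\Theta(\Ups)$, the error improves on~\cite{KM} by a factor of order $k^2$ and on~\cite{Miz} by a factor of order $k$. It improves on~\cite{Sin} by a factor of order $\sqrt\Ups$.

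The next theorem shows that 3) and 4) are tight, and that a constant-factor $k$-means guarantee cannot give them.

\begin{thm}\label{thm:lower}
a) (Error) For every even $k$ and all integers $h\ge1$ and $W\ge2h$, there is a graph with $\lkp=1/h+1/W$ and $\Ups=1+W/h$ that has two optimal partitions, such that every $k$-way partition has error at least $1/\Ups$ with respect to one of them.

b) ($k$-means) If $h=1$ and $(\alpha-1)k\ge4\Ups$, then some $\alpha$-approximate solution of the $k$-means problem of this graph has error at least $1/2$ with respect to both.

c) (Conductance) Assume the Small-Set Expansion Hypothesis. For every sufficiently small rational $\Lambda>0$ there is a $k$ such that, for every $\Gamma\ge1$, it is $\mathsf{NP}$-hard to approximate $\hrho$ within a factor smaller than $1/(32\Lambda)$ on weighted graphs with $\lkp\ge\Lambda$ and $\Ups\ge\Gamma$.
\end{thm}

Kolev and Mehlhorn~\cite[Section 4]{KM} asked whether the partition of Theorem~\ref{thm:KM}(b) can be refined efficiently into a partition with $\phi(B_i)=O(\phi(P_i))$ for all $i$. For weighted graphs, Part (c) rules this out unless the hypothesis fails or $\mathsf{NP}\subseteq\mathsf{BPP}$. The obstacle is the need to cover every node. If the clusters only have to be disjoint, a refinement exists.

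\begin{cor}\label{cor:flow}
In Theorem~\ref{thm:main}(a), suppose that $\rho\le10^{-13}\eps^2\lkp$ for a given $\eps\in(0,1]$. Then $k$ further minimum cut computations yield disjoint sets $B_1,\dots,B_k$ with $\phi(B_i)\le(1+2\eps)\phi(P_i)$ for all $i$.
\end{cor}

\subsubsection*{Remarks}

Theorem~\ref{thm:main} concerns a new algorithm and makes no claim about $k$-means. The gap constant and the power of the logarithm are large and have not been optimized, so the result is an asymptotic one. We count arithmetic operations on reals, and a Gaussian sample costs one operation.

A boosting result related to Corollary~\ref{cor:flow} is~\cite[Theorem 1.2]{SZZ}. It starts from a given $\alpha$-approximate family, requires a conductance gap of order $\alpha/\eps$, and bounds the largest conductance.

\subsection{Our Techniques}

From here until the end of Section~\ref{sec:alg}, we fix a family $\cP=\{P_1,\dots,P_k\}$ satisfying \eqref{eq:gap} and put $\eta=10^{-3}$. The algorithm computes no eigenvectors. It accesses the graph through the PageRank operator
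\[
H_t=(I+t\cL)^{-1}=\frac1{1+t}\sum_{j\ge0}\Big(\frac t{1+t}\Big)^j(D^{-1}A)^j ,\qquad t>0.
\]
This operator is self-adjoint, has nonnegative entries and has row sums $1$. Hence $H_t\chi_S(v)$ is the probability that a certain random walk from $v$ stops in $S$. Since $1-1/(1+tx)\le tx$ for $x\ge0$, the \emph{leakage} $\ell_t(S)$ of a set satisfies
\begin{equation}\label{eq:leak}
\ell_t(S):=\ip{\chi_{V\setminus S}}{H_t\chi_S}=\ip{\chi_S}{(I-H_t)\chi_S}\le t\,\partial(S).
\end{equation}
Call $t$ \emph{admissible} if $2000\le t\lambda\le10^5$. For admissible $t$, assumption \eqref{eq:gap} gives $t\rho\le10^{-8}$, so
\begin{equation}\label{eq:b}
b_i:=t\,\partial(P_i)\le10^{-8}\mu(P_i).
\end{equation}

In Section~\ref{sec:struct} we show that each cluster has a large \emph{core}, in which the walk is likely to stop when it starts from \emph{any} node of that core.

\begin{thm}[Cores]\label{thm:cores}
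For admissible $t$ there is a family $\cK=\{K_1,\dots,K_k\}$ with $K_i\subseteq P_i$ such that
\begin{enumerate}
\item[(i)] $H_t\chi_{K_i}(v)\ge0.9$ for every $v\in K_i$;
\item[(ii)] $\mu(P_i\setminus K_i)\le11b_i$ and $\ell_t(K_i)\le12b_i$;
\item[(iii)] $\norm{\Pi_\cK-\Pi_\cP}\le\eta$ and $\norm{H_t-\Pi_\cK}\le\eta$.
\end{enumerate}
\end{thm}

The cores are unknown to the algorithm, but they make exact error correction possible. After logarithmically many rounds of voting, an arbitrary node set either contains or avoids each core. We can therefore refine a family many times without ever cutting a core, and errors do not accumulate.

It remains to separate different cores. Under a constant gap, the Frobenius norm bounds used in the analysis of $k$-means control most of the clusters, but not all of them. We apply such a bound only to the part of the problem that is still unsolved. If the current family $\cC$ has $k-q$ cells, then $H_t-\Pi_\cC$ is close to a projection of rank $q$, so the noise is proportional to $q$ rather than $k$. Random vectors from this subspace separate all but $q/2$ of the cores, and so $q$ halves in each phase. This gives the next theorem, proved in Subsection~\ref{sub:cells}.

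\begin{thm}[Coarse Recovery]\label{thm:cells}
There is a procedure $\Cells(t)$ that runs in expected time $m\log^{O(1)}N$ for $1\le t\le N^{O(1)}$. If $t$ is admissible, then with high probability it returns a family $\cC=\{C_1,\dots,C_k\}$ such that, after renumbering,
\[
\mu(C_i\triangle P_i)\le10^{-6}\mu(P_i)\ \text{ for all }i,\qquad
\norm{H_t-\Pi_\cC}\le2\eta,\qquad\norm{\Pi_\cC-\Pi_\cP}\le2\eta .
\]
\end{thm}

In Subsection~\ref{sub:main} we find an admissible $t$, reduce the error to its final value, and assign the uncovered nodes. Section~\ref{sec:lower} proves Theorem~\ref{thm:lower}.

\subsubsection*{Ideas Taken from Earlier Work}

Comparing the clusters with the eigenspace in operator norm is due to Sinop~\cite{Sin}, whose algorithm also alternates between finding new clusters and correcting old ones. Filtered random vectors replace eigenvectors in~\cite{PSZ,TPGV,Mac}, and Frostig et al.~\cite{FMMS} obtain spectral projections by applying a step polynomial to a resolvent. Peeling a core and correcting it by local votes goes back to Alon and Kahale~\cite{AK} for planted random graphs. The contraction of majority dynamics on an expander appears in~\cite{MNT}, and the common random threshold is the device of Rabin's agreement protocol~\cite{Rab}. Corollary~\ref{cor:flow} combines cut improvement~\cite{AL,OZ} with the uncrossing of isolating cuts~\cite{DJPSY}. The example in Theorem~\ref{thm:lower}(a) is of a standard kind, see e.g.~\cite{FKK}, and the reduction in Theorem~\ref{thm:lower}(c) adapts that of Bansal et al.~\cite{BFK} for Min-Max Multiway Cut.

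\section{Structural Result}\label{sec:struct}

\subsection{The Operator $H_t$ is Close to a Projection}

The two lemmas of this subsection are essentially contained in~\cite{Sin}. We include their short proofs.

\begin{lem}\label{lem:proj}
For every $t>0$ we have $\norm{H_t-\Pi_\cP}\le\max\{2t\rho,\,1/(1+t\lambda)\}+10^{-6}$.
\end{lem}

\begin{proof}
Let $f=\sum_ia_i\chi_{P_i}$. From $(a-a')^2\le2a^2+2a'^2$ we get $\ip f{\cL f}\le2\sum_ia_i^2\,\partial(P_i)\le2\rho\norm f^2$. By the Courant--Fischer theorem, $\lambda_k\le2\rho$. As $H_t$ has eigenvalues $1/(1+t\lambda_j)$, it follows that $\norm{H_t-Q}\le\max\{2t\rho,1/(1+t\lambda)\}$.

Moreover $\lambda\norm{(I-Q)f}^2\le\ip f{\cL f}$, so $\norm{(I-Q)\Pi_\cP}\le\sqrt{2\rho/\lambda}\le10^{-6}$. For orthogonal projections of equal rank, $\norm{Q-\Pi_\cP}=\norm{(I-Q)\Pi_\cP}$ by~\cite[Theorem 2.6.1]{GV}. The triangle inequality finishes the proof.
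\end{proof}

\begin{lem}\label{lem:nested}
Let $\cS=\{S_1,\dots,S_r\}$ and $\cS'=\{S'_1,\dots,S'_r\}$ be families with $S'_j\subseteq S_j$ and $\mu(S_j\setminus S'_j)\le\eps\mu(S_j)$ for all $j$. Then $\norm{\Pi_\cS-\Pi_{\cS'}}\le\sqrt\eps$.
\end{lem}

\begin{proof}
The difference is block diagonal with one block for each $S_j$. That block is the difference of the projections onto $\chi_{S_j}$ and $\chi_{S'_j}$. Its norm is the sine of the angle between these vectors, which is $\sqrt{1-\mu(S'_j)/\mu(S_j)}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:cores}}

Write $H=H_t$. By Lemma~\ref{lem:proj}, $\norm{H-\Pi_\cP}\le0.51\eta$. Fix $i$ and define
\[
X_0=\emptyset,\qquad X_{j+1}=\{v\in P_i:\ H\chi_{P_i\setminus X_j}(v)<0.9\}.
\]
Since $H$ has nonnegative entries, induction shows $X_j\subseteq X_{j+1}$. We claim that $\mu(X_j)\le11b_i$ for all $j$. Assume this for some $j$. Every $v\in X_{j+1}$ has $H\chi_{V\setminus P_i}(v)+H\chi_{X_j}(v)>0.1$. Summing with weights $d(v)$ and using \eqref{eq:leak} and \eqref{eq:b}, we obtain
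\begin{align*}
0.1\,\mu(X_{j+1})&\le\ell_t(P_i)+\ip{\chi_{X_{j+1}}}{H\chi_{X_j}}\\
&\le b_i+\frac{\mu(X_j)}{\mu(P_i)}\,\mu(X_{j+1})+\eta\sqrt{\mu(X_j)\mu(X_{j+1})}
\le b_i+(11\cdot10^{-8}+\eta)\,\mu(X_{j+1}).
\end{align*}
This gives $\mu(X_{j+1})\le11b_i$, as claimed.

Let $X$ be the set at which the sequence stabilizes, and let $K_i=P_i\setminus X$. Then $K_i$ is nonempty, (i) holds, and $\mu(P_i\setminus K_i)\le11b_i$. Also
\[
\ell_t(K_i)=\ip{\chi_{V\setminus P_i}}{H\chi_{K_i}}+\ip{\chi_X}{H\chi_{K_i}}\le\ell_t(P_i)+\mu(X)\le12b_i,
\]
which proves (ii). Finally, Lemma~\ref{lem:nested} gives $\norm{\Pi_\cK-\Pi_\cP}\le\sqrt{11\cdot10^{-8}}\le0.34\eta$, and (iii) follows.\qed

\section{Analysis of the Algorithm}\label{sec:alg}

Let $T=\lceil c_0\log_2N\rceil$ for a large absolute constant $c_0$. An event holds \emph{with high probability} (w.h.p.) if it fails with probability at most $(NT)^{O(1)}2^{-T}$, where the exponent does not depend on $c_0$. Every subroutine call uses fresh randomness, and there are $T^{O(1)}$ calls. So for large $c_0$ all such events hold together with probability at least $1-1/N$.

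A \emph{Gaussian vector} $g$ has independent centered normal entries $g(v)$ of variance $1/d(v)$. Then $\mathbb E[\ip gf\ip g{f'}]=\ip f{f'}$, and $\mathbb E\norm{Mg}^2=\norm M_F^2$ for every operator $M$. By Markov's inequality $\norm g\le2^T-1$ w.h.p., and the algorithm aborts if this ever fails.

\subsection{Linear Algebra in Nearly-Linear Time}

In this subsection $1\le t\le N^{O(1)}$, and $M=H_t-\Pi_\cC$ for a given, possibly empty, family $\cC$. Both terms are self-adjoint with spectrum in $[0,1]$, so $\norm M\le1$.

\begin{lem}\label{lem:solve}
Let $p$ be a polynomial of degree $O(T)$ whose coefficients have absolute value $2^{O(T)}$, and let $\norm f\le2^T$. A vector $y$ with $\norm{y-p(M)f}\le\eta^{2T}$ can be computed in expected time $mT^{O(1)}$.
\end{lem}

\begin{proof}
We use the solver of Spielman and Teng~\cite{ST}. Given a positive definite, symmetric, diagonally dominant matrix $J$ with $O(m)$ nonzero entries and a vector $u$, it returns $x$ with $\norm{x-J^{-1}u}_J\le\delta\norm{J^{-1}u}_J$ in expected time $m\log^{O(1)}n\cdot\log(1/\delta)$. Here $\norm x_J^2=x^{\mathrm T}Jx$.

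Take $J=D+tL$. Then $H_tf=J^{-1}Df$ and $\norm x^2\le\norm x_J^2\le(1+2t)\norm x^2$. Since $\Pi_\cC$ can be applied in time $O(n)$, we can apply $M$ to any vector $f'$ with error at most $\delta'\norm{f'}$, where $\delta'=\delta\sqrt{1+2t}$. Iterating gives $M^jf$ with error at most $((1+\delta')^j-1)\norm f$. We sum the monomials of $p$, and some $\delta=2^{-O(T)}$ suffices.
\end{proof}

We write $y\approx p(M)f$ for such a vector. In particular, each entry of $y$ is accurate to within $\eta^{2T}$.

For $\vartheta\ge\eta$, the procedure $\Test(M,\vartheta)$ draws a Gaussian vector $g$, computes $y\approx M^{2T}g$, and accepts if and only if $\norm y\le2^T\vartheta^{2T}$.

\begin{lem}\label{lem:test}
W.h.p., $\Test(M,\vartheta)$ accepts if $\norm M\le\vartheta$ and rejects if $\norm M\ge2\vartheta$.
\end{lem}

\begin{proof}
In the first case $\norm y\le\vartheta^{2T}(\norm g+1)$. In the second case $\norm y\ge\vartheta^{2T}(4^T|\xi|-1)$, where $\xi$ is the component of $g$ along a unit eigenvector whose eigenvalue has the largest absolute value. The variable $\xi$ is standard normal, so $|\xi|>2^{1-T}$ w.h.p.
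\end{proof}

\subsection{Voting}

Whenever $t$ is admissible, $K_1,\dots,K_k$ denote the cores of Theorem~\ref{thm:cores} and $K$ denotes their union. We drop the subscript of $H_t$ when it is clear.

\subsubsection{Voting on One Set}

The procedure $\Vote_t(S)$ performs the following round $2T$ times and returns the final set. Draw one threshold $\theta\in\{1/3,2/3\}$ uniformly, compute $y\approx H\chi_S$, and replace $S$ by $\{v:y(v)>\theta\}$.

\begin{lem}\label{lem:vote}
Let $t$ be admissible and let $S\subseteq V$ be arbitrary.
\begin{enumerate}
\item[(i)] If $\mu(K_i\cap S)\le\mu(K_i)/6$, the output avoids $K_i$. If $\mu(K_i\setminus S)\le\mu(K_i)/6$, it contains $K_i$.
\item[(ii)] W.h.p., the output either contains or avoids each core.
\end{enumerate}
\end{lem}

\begin{proof}
Consider a round that turns $S$ into $S'$. Nodes in $S'$ have $H\chi_S\ge\theta-0.01$, and nodes outside $S'$ have $H\chi_{V\setminus S}\ge(1-\theta)-0.01$. We use only these two facts, so the argument is symmetric under complementing the sets and replacing $\theta$ by $1-\theta$.

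Put $Z=K_i\cap S$, $a=\mu(Z)/\mu(K_i)$ and $e=(H-\Pi_\cK)\chi_Z$. By Theorem~\ref{thm:cores}, $\norm e^2\le\eta^2\mu(Z)$, and every $v\in K_i$ has
\[
H\chi_S(v)\le H\chi_Z(v)+0.1=a+e(v)+0.1 .
\]
If $\theta\ge a+1/6$, then every $v\in K_i\cap S'$ has $e(v)\ge1/6-0.11\ge1/20$, and therefore
\begin{equation}\label{eq:contract}
\mu(K_i\cap S')\le400\eta^2\mu(Z)\le\mu(Z)/4 .
\end{equation}
If $a\le1/6$, then \eqref{eq:contract} holds for both thresholds, in this round and in all later ones. After $T$ rounds the volume of $K_i\cap S$ is below $1$, hence zero. This and its symmetric version give (i).

If $a\le1/2$, then $\theta=2/3$ makes the new value of $a$ at most $1/8$. Symmetrically, if $a\ge1/2$, then $\theta=1/3$ makes it at least $7/8$. With probability at least $1-2^{-T}$ such a threshold is drawn in one of the first $T$ rounds, and the preceding paragraph applies to the remaining rounds. A union bound over $i$ gives (ii).
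\end{proof}

\subsubsection{Voting on a Family}

A \emph{majority round} replaces each cell $C$ of a family by a set $C'$ such that the new sets are disjoint and
\begin{equation}\label{eq:maj}
\{v:H\chi_C(v)>0.51\}\subseteq C'\subseteq\{v:H\chi_C(v)\ge0.49\}.
\end{equation}
Empty sets are discarded. Computing each $H\chi_C$ separately would cost a factor equal to the number of cells, which the next lemma avoids.

\begin{lem}\label{lem:round}
For $1\le t\le N^{O(1)}$ and any family, a majority round can be carried out w.h.p.\ in expected time $mT^{O(1)}$.
\end{lem}

\begin{proof}
Label the cells by distinct strings of $\lceil\log_2n\rceil$ bits. Let $U_j$ be the union of the cells whose $j$-th bit is $1$, and compute $y_j\approx H\chi_{U_j}$. The \emph{candidate} of a node $v$ is the cell, if there is one, whose $j$-th bit is $1$ exactly when $y_j(v)>1/2$. Suppose $H\chi_C(v)>0.51$. Then $H\chi_{U_j}(v)>0.51$ if $C\subseteq U_j$, and $H\chi_{U_j}(v)<0.49$ otherwise. So $C$ is the candidate of $v$.

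To check the candidates, draw independent uniform signs $\zeta_C$ and put $f=\sum_C\zeta_C\chi_C$. For every $v$ and $C$, the variable $\zeta_C\cdot Hf(v)$ lies in $[-1,1]$ and has mean $H\chi_C(v)$. Repeat this $10^5T$ times, and let each node average the computed values for its candidate. By Hoeffding's inequality, w.h.p.\ all averages are accurate to within $0.01$. A node joins its candidate if its average is at least $1/2$, and joins no cell otherwise. This gives \eqref{eq:maj} with $O(T)$ applications of Lemma~\ref{lem:solve}.
\end{proof}

The procedure $\Clean_t(\cC)$ performs $4T$ majority rounds. We will analyze it twice, both times with the following recurrence.

\begin{lem}\label{lem:rec}
Let $\beta\ge0$, and let $x_0,\dots,x_{4T}\in\{0,\dots,N\}$ satisfy $0.49x_{j+1}\le\beta+0.26\sqrt{x_jx_{j+1}}$. Each such inequality implies $x_{j+1}\le\max\{5\beta,0.81x_j\}$, and together they imply $x_{4T}\le5\beta$.
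\end{lem}

\begin{proof}
If $x_{j+1}>5\beta$, then $0.29x_{j+1}<0.26\sqrt{x_jx_{j+1}}$, so $x_{j+1}<0.81x_j$. Hence $x_{4T}\le\max\{5\beta,0.81^{4T}N\}$. The second term is below $1$, and $x_{4T}$ is an integer.
\end{proof}

Call a family \emph{consistent} if every core lies inside a cell. Call it \emph{clean} if, in addition, every cell $C$ satisfies
\begin{equation}\label{eq:clean}
\mu(C\setminus K)\le60\sum_{i:\,K_i\subseteq C}b_i .
\end{equation}
In a clean family every cell contains a core, so there are at most $k$ cells.

\begin{lem}\label{lem:clean}
Let $t$ be admissible and $\cC$ be consistent. W.h.p., $\Clean_t(\cC)$ is clean, and two cores share a cell in it exactly when they do in $\cC$.
\end{lem}

\begin{proof}
By Theorem~\ref{thm:cores}(i) and \eqref{eq:maj}, a core that lies in $C$ also lies in $C'$. The new cells are disjoint, so $C'\cap K=C\cap K$. Put $X=C\setminus K$ and $X'=C'\setminus K$. Since $\Pi_\cK\chi_X=0$, we have $\norm{H\chi_X}\le\eta\sqrt{\mu(X)}$. Therefore
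\[
0.49\,\mu(X')\le\ip{\chi_{X'}}{H\chi_C}\le\sum_{K_i\subseteq C}\ell_t(K_i)+\eta\sqrt{\mu(X)\mu(X')} .
\]
Lemma~\ref{lem:rec} with $\beta=12\sum_{K_i\subseteq C}b_i$ gives \eqref{eq:clean}.
\end{proof}

\subsection{Separating the Cores}

We use the polynomial
\[
p(x)=\sum_{j=T+1}^{2T+1}\binom{2T+1}jx^j(1-x)^{2T+1-j}.
\]
Its coefficients have absolute value at most $3^{2T+1}$, and $p(x)+p(1-x)=1$. For $|x|\le0.1$ we have $|p(x)|\le4^T|x|^{T+1}|1-x|^T\le2^{-T}$, and hence also $|p(1-x)-1|\le2^{-T}$.

The procedure $\Split_t(\cC)$ sets $M=H-\Pi_\cC$. For each $\tau\in\{2^{-1},\dots,2^{-T}\}$ it makes $20T$ independent \emph{trials}. A trial draws a Gaussian vector $g$, computes $y\approx p(M)g$, and produces the set $\Vote_t(\{v:y(v)>\tau\})$. The output is the refinement of $\cC$ by all these sets: two nodes of a cell stay together if no trial separates them.

Let $t$ be admissible and let $\cC$ be a clean family with $k-q$ cells. Put $\cC_K=\{C\cap K:C\in\cC\}$. Each cell of $\cC_K$ is a union of cores, so
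\[
R=\Pi_\cK-\Pi_{\cC_K}
\]
is an orthogonal projection of rank $q$. By \eqref{eq:clean}, \eqref{eq:b} and Theorem~\ref{thm:cores}(ii), each cell has $\mu(C\setminus K)\le10^{-6}\mu(C)$. Lemma~\ref{lem:nested} and Theorem~\ref{thm:cores}(iii) now give
\begin{equation}\label{eq:MR}
\norm{\Pi_\cC-\Pi_{\cC_K}}\le\eta\qquad\text{and}\qquad\norm{M-R}\le2\eta .
\end{equation}

\begin{lem}\label{lem:frob}
If $q\ge1$, then $\norm{p(M)-R}_F^2\le36\eta^2q$.
\end{lem}

\begin{proof}
By \eqref{eq:MR} and Weyl's inequality, $q$ eigenvalues of $M$ lie within $2\eta$ of $1$, and the others lie within $2\eta$ of $0$. Let $\widetilde R$ be the projection onto the span of the eigenvectors of the first group. Then $\norm{p(M)-\widetilde R}\le2^{-T}$ and $\norm{\widetilde R-R}\le\norm{\widetilde R-M}+\norm{M-R}\le4\eta$. Since $\widetilde R-R$ has rank at most $2q$,
\[
\norm{p(M)-R}_F\le2^{-T}\sqrt n+4\eta\sqrt{2q}\le6\eta\sqrt q.\qedhere
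\]
\end{proof}

\begin{lem}[Halving]\label{lem:split}
W.h.p., $\Split_t(\cC)$ is consistent, and at least $k-q/2$ of its cells contain a core.
\end{lem}

\begin{proof}
Consistency follows from Lemma~\ref{lem:vote}(ii), and this settles the case $q=0$. Let $q\ge1$. For a Gaussian vector $g$ put $z=Rg$ and $e=(p(M)-R)g$. Call the core $K_i$ \emph{quiet} if
\[
\mathbb E\sum_{v\in K_i}d(v)e(v)^2\le72\eta^2 .
\]
By Lemma~\ref{lem:frob}, at least $k-q/2$ cores are quiet. It suffices to show that w.h.p.\ any two quiet cores $K_i,K_j$ in a common cell $C$ are separated by some trial.

Let $\kappa_i\le\kappa_j$ be their volumes, and let $\kappa=\mu(C\cap K)\ge2\kappa_i$. Put $\sigma=(2\kappa_i)^{-1/2}$. One of the thresholds satisfies $\sigma/3<\tau\le2\sigma/3$. Consider a trial with this $\tau$.

\emph{The signal.} On $K_i$, the vector $z$ has the constant value $z_i=\ip g{\chi_{K_i}/\kappa_i-\chi_{C\cap K}/\kappa}$, and likewise on $K_j$. The pair $(z_i,z_j)$ is centered Gaussian with
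\[
\operatorname{Var}(z_i)=\frac1{\kappa_i}-\frac1\kappa\ge\sigma^2\qquad\text{and}\qquad\operatorname{Cov}(z_i,z_j)=-\frac1\kappa<0 .
\]
Thus $\Pr[z_i\ge\sigma]\ge0.158$. Given any positive value of $z_i$, the variable $z_j$ is a possibly degenerate Gaussian with negative mean. So the event that $z_i\ge\sigma$ and $z_j\le0$ has probability at least $0.079$.

\emph{The noise.} By Markov's inequality, $\sum_{v\in K_i\cup K_j}d(v)e(v)^2\le1/192$ holds except with probability $192\cdot144\eta^2<0.028$.

With probability at least $1/20$ both events occur. Assume that they do, and let $S=\{v:y(v)>\tau\}$. Every node of $(K_i\setminus S)\cup(K_j\cap S)$ has $|y(v)-z(v)|\ge\sigma/3$, and hence $|e(v)|\ge\sigma/3-\eta^{2T}\ge\sigma/4$. The volume of these nodes is therefore at most
\[
\frac{16}{\sigma^2}\cdot\frac1{192}=\frac{\kappa_i}6\le\frac{\kappa_j}6 .
\]
By Lemma~\ref{lem:vote}(i), $\Vote_t(S)$ contains $K_i$ and avoids $K_j$. All $20T$ trials with this threshold fail with probability at most $\exp(-T)$. A union bound over the pairs completes the proof.
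\end{proof}

\subsection{Proof of Theorem~\ref{thm:cells}}\label{sub:cells}

The procedure $\Cells(t)$ starts with $\cC=\Clean_t(\{V\})$ and repeats the assignment
\[
\cC\leftarrow\Clean_t(\Split_t(\cC))
\]
$T$ times. Refining a family by one set takes time $O(n)$. By Lemmas~\ref{lem:solve} and~\ref{lem:round}, the expected running time is $mT^{O(1)}$, whether or not $t$ is admissible.

Let $t$ be admissible. By Lemmas~\ref{lem:clean} and~\ref{lem:split}, w.h.p.\ the family is clean initially and after each assignment, and each assignment at least halves $k-|\cC|$. So the final family has $k$ cells, which we number so that $C_i\cap K=K_i$. By Theorem~\ref{thm:cores}(ii), \eqref{eq:clean} and \eqref{eq:b},
\[
\mu(C_i\triangle P_i)\le\mu(P_i\setminus K_i)+\mu(C_i\setminus K)\le71b_i\le10^{-6}\mu(P_i).
\]
Now $\cC_K=\cK$, so the two norm bounds follow from \eqref{eq:MR} and Theorem~\ref{thm:cores}(iii).\qed

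\subsection{Proof of Theorem~\ref{thm:main}}\label{sub:main}

We need two more lemmas. The first reduces the error, and the second assigns the uncovered nodes by a greedy scheduling rule.

\begin{lem}\label{lem:polish}
Let $1\le s\le15/\lambda$ satisfy $\norm{H_s-\Pi_\cP}\le0.252$. Let $\cC=\{C_1,\dots,C_k\}$ be a family with
\begin{equation}\label{eq:inv}
\mu(C_i\triangle P_i)\le10^{-6}\mu(P_i)\qquad\text{for all }i.
\end{equation}
Then w.h.p.\ the cells of $\Clean_s(\cC)$ satisfy $\mu(C_i\triangle P_i)\le10s\,\partial(P_i)$.
\end{lem}

\begin{proof}
Consider a majority round before which \eqref{eq:inv} holds. Put $X=C_i\triangle P_i$ and $X'=C'_i\triangle P_i$. The cells are disjoint, so $X\cap P_j\subseteq C_j\triangle P_j$ for every $j$. Hence
\[
\norm{\Pi_\cP\chi_X}^2=\sum_j\frac{\mu(X\cap P_j)^2}{\mu(P_j)}\le10^{-6}\mu(X),
\qquad\text{and so}\qquad\norm{H_s\chi_X}\le0.253\sqrt{\mu(X)} .
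\]
By \eqref{eq:maj}, every $v\in X'$ has
\[
0.49\le|H_s\chi_{C_i}(v)-\chi_{P_i}(v)|\le|H_s\chi_{P_i}(v)-\chi_{P_i}(v)|+H_s\chi_X(v).
\]
The first term on the right, summed over all of $V$ with weights $d(v)$, equals $2\ell_s(P_i)$. Summing over $X'$ and using \eqref{eq:leak}, we get
\[
0.49\,\mu(X')\le2s\,\partial(P_i)+0.26\sqrt{\mu(X)\mu(X')} .
\]
We have $10s\,\partial(P_i)\le150(\rho/\lambda)\mu(P_i)\le10^{-6}\mu(P_i)$. So the first conclusion of Lemma~\ref{lem:rec} shows that \eqref{eq:inv} is preserved, and the second gives the claim.
\end{proof}

\begin{lem}\label{lem:complete}
Let $\{C_1,\dots,C_k\}$ be a family and $U=V\setminus\bigcup_iC_i$. Suppose that $U$ can be divided into sets $U_i$ with $\mu(U_i)\le\gamma\mu(C_i)$, where $\gamma\le1$. Without knowing $\gamma$, we can divide $U$ in time $O(nT)$ into sets $U'_i$ with $\mu(U'_i)\le4\gamma\mu(C_i)$.
\end{lem}

\begin{proof}
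We may assume $U\ne\emptyset$, so that $\gamma\ge1/N$. Sort the cells by nonincreasing volume and the nodes of $U$ by nonincreasing degree. For a guess $\gamma'$, process the nodes in order, and give each to the first cell $C_i$ that has so far received volume less than $\gamma'\mu(C_i)$. The guess succeeds if all nodes are placed and each $C_i$ receives volume at most $2\gamma'\mu(C_i)$. We return the first success among $\gamma'=2^{-T},2^{1-T},\dots,1$. It suffices to show that every $\gamma'\ge\gamma$ succeeds.

If a node could not be placed, its predecessors would have volume at least $\gamma\sum_i\mu(C_i)\ge\mu(U)$, which is impossible. Next, suppose that a node $v$ with $d(v)>\gamma\mu(C_i)$ is given to $C_i$. Then $v$ and all its predecessors lie in $U_1\cup\dots\cup U_{i-1}$, so together they have volume at most $\gamma\sum_{j<i}\mu(C_j)$. But the predecessors alone have at least this volume, a contradiction. So the last node given to $C_i$ has degree at most $\gamma\mu(C_i)$, and $C_i$ receives volume at most $2\gamma'\mu(C_i)$.
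\end{proof}

The algorithm of Theorem~\ref{thm:main} is as follows.
\begin{enumerate}
\item For $t=1,2,4,\dots$ compute $\cC=\Cells(t)$. Stop at the first value $t_0$ for which $|\cC|=k$ and $\Test(H_{t_0}-\Pi_\cC,2\eta)$ accepts.
\item Compute $\cC=\Cells(9t_0)$.
\item Find the first $s\in\{1,2,4,\dots\}$ for which $\Test(H_s-\Pi_\cC,1/8)$ accepts. Return the cells $C_1,\dots,C_k$ of $\Clean_s(\cC)$.
\item Run the procedure of Lemma~\ref{lem:complete} and, if it succeeds, return the sets $A_i=C_i\cup U'_i$.
\end{enumerate}
Cheeger's inequality, applied to each component, shows that every nonzero eigenvalue is at least $N^{-2}$. We abort if either search passes $4000N^2$. Each search then has $O(T)$ iterations, and the expected running time is $mT^{O(1)}$. For correctness, assume that all the high probability events occur.

\emph{Steps 1 and 2.} The first power of two with $t\lambda\ge2000$ has $t\lambda<4000$. It is admissible, so by Theorem~\ref{thm:cells} and Lemma~\ref{lem:test} the search stops there at the latest. Thus $t_0\lambda<4000$. Conversely, acceptance implies $\norm{H_{t_0}-\Pi_\cC}<4\eta$ for a family with $k$ cells. The span of the bottom $k+1$ eigenvectors of $\cL$ contains a unit vector $f$ with $\Pi_\cC f=0$, and so
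\[
\frac1{1+t_0\lambda}\le\norm{H_{t_0}f}<4\eta .
\]
This gives $t_0\lambda>249$. Hence $9t_0$ is admissible, and the family of Step 2 satisfies Theorem~\ref{thm:cells}.

\emph{Step 3.} The first power of two with $s\lambda\ge7.5$ has $s\lambda<15$. For this value, Lemma~\ref{lem:proj} gives $\norm{H_s-\Pi_\cC}\le1/8.5+10^{-6}+2\eta<1/8$, so the test would accept. The chosen $s$ therefore has $s\lambda<15$. Since it was accepted, $\norm{H_s-\Pi_\cP}\le1/4+2\eta$. By Lemma~\ref{lem:polish},
\begin{equation}\label{eq:final}
\mu(C_i\triangle P_i)\le10s\,\partial(P_i)\le\frac{150}\lambda\,\partial(P_i),
\end{equation}
which is 1). For any set $S$ we have $\partial(S)\le\partial(P_i)+\mu(S\triangle P_i)$. Consequently, for $\beta<1$,
\begin{equation}\label{eq:cond}
\mu(S\triangle P_i)\le\beta\mu(P_i)\quad\Longrightarrow\quad\phi(S)\le\frac{\phi(P_i)+\beta}{1-\beta}.
\end{equation}
Together with $\lambda\le2$ and \eqref{eq:gap}, this gives 2).

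\emph{Step 4.} Suppose that the $P_i$ cover $V$, and let $\beta=150\rho/\lambda\le10^{-10}$. By 1), $\mu(C_i)$ lies between $(1-\beta)\mu(P_i)$ and $(1+\beta)\mu(P_i)$, and the sets $U_i=U\cap P_i$ satisfy the hypothesis of Lemma~\ref{lem:complete} with $\gamma=\beta/(1-\beta)$. Hence
\[
\mu(A_i\triangle P_i)\le\Big(\beta+4\beta\,\frac{1+\beta}{1-\beta}\Big)\mu(P_i)\le\frac{751\rho}\lambda\,\mu(P_i).
\]
This proves 3), and 4) follows from \eqref{eq:cond}.\qed

\subsection{Proof of Corollary~\ref{cor:flow}}

Let $s$ be the value found in Step 3, and define
\[
\Phi_i(B)=\partial(B)+\frac{\eps}{10s}\,\mu(B\triangle C_i).
\]
This is a cut function: join a source to the nodes of $C_i$ and a sink to all other nodes, with capacities $\eps d(v)/(10s)$. So one minimum cut computation gives an inclusion-minimal minimizer $B_i$.

By \eqref{eq:final}, $\Phi_i(B_i)\le\Phi_i(P_i)\le(1+\eps)\partial(P_i)$. Thus $\partial(B_i)\le(1+\eps)\partial(P_i)$ and
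\[
\mu(B_i\triangle P_i)\le\mu(B_i\triangle C_i)+\mu(C_i\triangle P_i)\le\frac{30s}\eps\,\partial(P_i)\le10^{-10}\eps\,\mu(P_i).
\]
These bounds give $\phi(B_i)\le(1+2\eps)\phi(P_i)$.

For disjointness, let $i\ne j$. Undirected cuts satisfy $\partial(B_i\setminus B_j)+\partial(B_j\setminus B_i)\le\partial(B_i)+\partial(B_j)$. A node of $B_i\cap B_j$ lies in at most one of $C_i$ and $C_j$, so removing it from both $B_i$ and $B_j$ does not increase the sum of the two volume terms. Hence
\[
\Phi_i(B_i\setminus B_j)+\Phi_j(B_j\setminus B_i)\le\Phi_i(B_i)+\Phi_j(B_j).
\]
It follows that $B_i\setminus B_j$ also minimizes $\Phi_i$, and minimality forces $B_i\cap B_j=\emptyset$.\qed

\section{Tightness of the Guarantees}\label{sec:lower}

\subsection{Proof of Parts (a) and (b) of Theorem~\ref{thm:lower}}

Take $k/2$ disjoint copies of the path $a,c,b$ with unit weights. Add loops so that the \emph{end nodes} $a,b$ have degree $W$ and the \emph{middle node} $c$ has degree $2h$. On one copy, $\cL$ has the eigenvectors $(1,1,1)$ and $(1,0,-1)$, with eigenvalues $0$ and $1/W$. Its trace is $2/W+1/h$, so the third eigenvalue is $1/h+1/W$. This is $\lkp$.

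Every $k$-way partition of the $3k/2$ nodes has a singleton part, and singletons have conductance at least $1/W$. Splitting every copy as $\{a,c\},\{b\}$ attains this value, and so does splitting every copy as $\{a\},\{c,b\}$. Hence both partitions are optimal and $\Ups=1+W/h$. Any partition differs from one of the two. All degrees are at least $2h$, so its error with respect to that one is at least $2h/(W+2h)\ge1/\Ups$. This proves (a).

Now let $h=1$. The normalized eigenvectors on a copy are $(1,1,1)/\sqrt{2W+2}$ and $(1,0,-1)/\sqrt{2W}$. So any two points $\mathcal F(u),\mathcal F(v)$ with $u\ne v$ have squared Euclidean distance at least $1/(2W)$. All weights are at least $2$, and thus a part with $j$ nodes costs at least $\frac2j\binom j2\frac1{2W}=\frac{j-1}{2W}$. The optimal $k$-means cost is therefore at least $k/(4W)\ge k/(4\Ups)\ge1/(\alpha-1)$.

The cost of a partition $\cS$ equals $\norm{(I-\Pi_\cS)Q}_F^2=k-\operatorname{Tr}(Q\Pi_\cS)$. Merging two parts subtracts a rank-one projection from $\Pi_\cS$, so it raises the cost by at most $1$. Splitting a part does not raise the cost. Take an optimal $k$-means partition. If each of its parts contains an end node, merge two parts and make some middle node a singleton. In either case we have an $\alpha$-approximate solution with a part that contains no end node. Its error with respect to both optimal partitions is at least $W/(W+2)\ge1/2$.\qed

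\subsection{Proof of Part (c) of Theorem~\ref{thm:lower}}

The Small-Set Expansion Hypothesis~\cite{RS} asserts that for every $\beta>0$ there is a $\delta>0$ for which the following two cases are $\mathsf{NP}$-hard to distinguish: some set of volume $\delta\mu(V)$ has conductance at most $\beta$, or all such sets have conductance at least $1-\beta$.

We use a consequence due to Raghavendra, Steurer and Tulsiani. Let $\xi,\xi'$ be standard normal variables with correlation $1-\eps/2$. Define $\psi_\eps(x)=\Pr[\xi'<r\mid\xi\ge r]$, where $r$ is chosen so that $\Pr[\xi\ge r]=x$.

\begin{thm}[{\cite[Theorem 3.5]{RST}}]\label{thm:RST}
Assume the Small-Set Expansion Hypothesis. For every sufficiently small $\eps>0$, every $k\ge2$ and every $\gamma>0$, it is $\mathsf{NP}$-hard to distinguish the following cases for a weighted graph $G_0$ of total volume $1$.

\emph{Yes:} There is a partition into $k$ sets of volume $1/k$ and conductance at most $2\eps$.

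\emph{No:} Every set of volume $x$ has conductance at least $\psi_\eps(x)-\gamma/x$.
\end{thm}

The Yes case is stated in~\cite{RST} with the bound $\eps+o(\eps)$.

Put $\eps=2\Lambda$. For $r>0$ we have $\Pr[\xi\ge r,\xi'\ge r]\le\Pr[\xi+\xi'\ge2r]\le\exp(-r^2/(2-\eps/2))$, so $\psi_\eps(x)\to1$ as $x\to0$. Choose $k>2/\eps$ such that $\psi_\eps(x)\ge3/4$ for all $x\le1/(\eps k)$, and let $\gamma=1/(4k)$. In the No case, all sets with volume in $[1/k,1/(\eps k)]$ then have conductance at least $1/2$.

\emph{The reduction.} Write $V_0,d_0,\mu_0,\partial_0$ for the nodes, degrees, volumes and cuts of $G_0$. Fix an integer $W\ge4\Gamma/\eps$. We obtain $G$ by adding \emph{terminals} $u_1,\dots,u_k$, each with a loop of weight $W$, and joining every $v\in V_0$ to every terminal by an edge of weight $\eps d_0(v)/k$. The weights are rational, and scaling them to integers changes neither conductances nor eigenvalues.

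Every $f$ that vanishes on the terminals has $\ip f{\cL f}\ge\eps\sum_vd_0(v)f(v)^2=\frac\eps{1+\eps}\norm f^2$. These vectors form a subspace of codimension $k$, so $\lkp\ge\eps/2=\Lambda$. The same inequality shows that a set without terminals has conductance at least $\eps/2$. For $S\subseteq V_0$, the set $S\cup\{u_i\}$ has volume between $W$ and $2W$, and
\begin{equation}\label{eq:cut}
\partial(S\cup\{u_i\})=\partial_0(S)+\eps\,\frac{k-1}k\,\mu_0(S)+\frac\eps k\,(1-\mu_0(S)).
\end{equation}
This is at most $2$. Hence $\hrho\le2/W$ and $\Ups\ge\eps W/4\ge\Gamma$ in both cases.

\emph{The Yes case.} Add one terminal to each of the $k$ sets. By \eqref{eq:cut}, $\hrho\le4\eps/(kW)$.

\emph{The No case.} We claim that $\hrho\ge1/(4kW)$. Consider any $k$-way partition. If some part has no terminal, its conductance is at least $\eps/2\ge1/(4kW)$. Otherwise each part has exactly one terminal, and some part $S\cup\{u_i\}$ has $\mu_0(S)\ge1/k$. If $\mu_0(S)\le1/(\eps k)$, the first term of \eqref{eq:cut} is at least $1/(2k)$. If not, the second term is. The part has volume at most $2W$, and the claim follows.

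The ratio between the two cases is $1/(16\eps)=1/(32\Lambda)$.\qed

\medskip
These instances lie in the regime of the question of Kolev and Mehlhorn. Since $k$ depends only on $\Lambda$, we can take $\Gamma$ large enough for both gap conditions of Theorem~\ref{thm:KM}. The bottom $k$ eigenvectors span the constant vector and the vectors with sum zero that are supported on the terminals. So $\mathcal F$ takes $k+1$ distinct values, and the optimal $k$-means cost is a positive constant independent of $G_0$. Theorem~\ref{thm:main} supplies a partition with the guarantees of Theorem~\ref{thm:KM}(b). Refining it to $\phi(B_i)=O(\phi(P_i))$ would approximate $\hrho$ within an absolute constant, which is smaller than $1/(32\Lambda)$ for small $\Lambda$.

\section{Open Problems}

The constant $10^{13}$ in \eqref{eq:gap} comes from our analysis. We do not know the smallest gap at which every cluster can be recovered efficiently.

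Theorem~\ref{thm:lower}(b) concerns approximate $k$-means solutions only. It leaves open which gap is needed for an exactly optimal solution, or for the output of Lloyd's algorithm, to have error $O(1/\Ups)$.

Finally, the number of clusters in Theorem~\ref{thm:lower}(c) grows as $\Lambda$ decreases. It would be interesting to determine the best approximation factor for $\hrho$ as a joint function of $k$ and $\lkp$.

\end{document}
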